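\documentclass[12pt,a4paper]{iopart}
\usepackage{iopams}

\newcommand{\product}[2]{\langle #1 | #2 \rangle}
\newcommand{\cellsum}[1]{\mathop{{\sum}'}_{#1}}

\begin{document}

\title[Globally optimal Wannier functions for multi-well lattices]{Globally optimal Wannier functions for ultracold atoms in non-separable multi-well lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the maximally localized Wannier functions of a composite band in any dimension and for any number of bands, under an explicit condition on a set of trial functions, and we prove that they are the unique global minimizer of the spread. This extends to non-separable lattices the construction of Modugno and Pettini for one-dimensional double wells. We attach to a Wannier basis a number $\kappa$, computed from its position matrix elements, and show that a stationary basis with $\kappa<1$ is optimal among all Wannier bases, including those of arbitrary supercells. The threshold is sharp. In two dimensions it is met as soon as every spread is less than $1/27$ of the smallest squared distance between Wannier centres. The minimizer is obtained from a set of ordinary differential equations, which converge exponentially fast and give error bounds on the tunnelling coefficients. The hypotheses are proved for sufficiently deep multi-well lattices, including honeycomb and $s$--$p$ checkerboard lattices.
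\end{abstract}

\section{Introduction}
\label{sec:intro}

Optical lattices with several wells per unit cell allow ultracold atoms to reproduce a large variety of lattice models \cite{bloch}, from dimerized chains to graphene-like \cite{lee} and orbital \cite{wirth} systems. The coefficients of these models are matrix elements between localized functions \cite{jaksch}. When several Bloch bands are involved their values depend on how the bands are mixed, and a rule for choosing the functions is needed.

The standard rule, due to Marzari and Vanderbilt \cite{marzari,review}, is to take the maximally localized Wannier functions (MLWFs), which minimize the total quadratic spread. This is a non-convex problem, and its global solution is known in two situations. The first is one dimension, where the MLWFs are the eigenfunctions of the projected position operator \cite{marzari,kivelson,nenciu}. Modugno and Pettini \cite{modugno} obtained them for double-well lattices from differential equations for a two-band gauge transformation, and noted that the method carries over to separable potentials. A related treatment is given in \cite{nacbar}, and a high-accuracy algorithm in \cite{gopal}. The second is a single band in any dimension, where the optimal phase solves a Poisson equation \cite{marzari,zhang}.

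A composite band in a non-separable lattice belongs to neither class. The projected coordinates do not commute in general, so the gauge dependent part of the spread cannot be removed, and its minimal value is not known in advance. Panati and Pisante \cite{panati} proved that minimizers exist in up to three dimensions and studied their exponential decay, but their argument does not identify the minimizer or show that it is unique. In practice one uses numerical descent, also for optical lattices \cite{ibanez,walters,tbreview}. The descent may stop in a false minimum \cite{marzari}, which has prompted work on better initial guesses and optimizers \cite{cances,tiwari}. It may also break the symmetry of the potential, which is then imposed as a constraint \cite{sakuma,qiao}. To our knowledge, no condition has been established under which the outcome is the global minimizer for such bands.

In this article we provide such a condition, together with a construction of the minimizer. We split the position matrix elements into components parallel and transverse to the line joining two Wannier centres. The transverse components define a number $\kappa$, which vanishes in one dimension. We prove that a basis with no parallel components and $\kappa<1$ is the unique global minimizer. We then remove the parallel components by a convergent gauge flow, and show that the whole scheme applies to deep multi-well lattices. In this regime the MLWFs are real, as conjectured in \cite{marzari}, and with one function per well they are automatically symmetric.

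Some of the ideas have precedents for finite matrices. Minimizing the spread is a joint diagonalization problem \cite{gygi}. For two matrices it is the problem of the nearest normal matrix, whose optimality conditions were expressed by Gabriel and Ruhe \cite{gabriel,ruhe} through a Hermitian matrix closely related to the two-dimensional case of our $\Phi$. Our test was suggested by the optimality conditions of quantum detection theory \cite{holevo,yuen}. A semidefinite certificate for a related finite-dimensional problem is given in \cite{gilman}. The generator of our flow is the first-order correction to a joint diagonalizer \cite{cardoso}, used continuously in the manner of White \cite{white}.

The material is arranged as follows. Section \ref{sec:tb} introduces the lattices and their tight-binding coefficients. Section \ref{sec:mlwfs} contains the optimality test (statement I), the flow (II) and the two-dimensional criterion (III). Section \ref{sec:regimes} deals with deep and nearly separable lattices (IV) and with the tunnelling coefficients. After the Conclusions, three appendices give the proofs of II, III and IV. All results are analytical.

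\section{Tight binding models for multi-well optical lattices}
\label{sec:tb}

We set $\hbar^2/2m=1$ and consider a single particle hamiltonian $H$ in $D$ dimensions, periodic on a Bravais lattice $\Lambda$. Let $P$ be the projector on a composite band, that is, a group of $N$ Bloch bands separated from the others. A \textit{Wannier basis} is an orthonormal basis of the range of $P$ of the form
\begin{equation}
w_i(x)=w_n(x-R),\qquad i=(n,R),\quad n=1,\dots,N,\quad R\in\Lambda,
\end{equation}
with finite second moments. It is \textit{exponentially localized} if $e^{\mu|x|}w_n\in L^2$ for some $\mu>0$ and all $n$. Expanding the field operator on this basis gives a lattice model with onsite energies, tunnelling coefficients and interaction integrals
\begin{equation}
E_i=\langle w_i|H|w_i\rangle,\qquad T_{ij}=-\langle w_i|H|w_j\rangle,\qquad I_i=\int dx\,|w_i|^4 .
\label{eq:coeff}
\end{equation}

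Our main application is to
\begin{equation}
H=-\nabla^2+\lambda^2V(x)+\lambda W(x).
\label{eq:ham}
\end{equation}
Here $V$ and $W$ are real, smooth and periodic, and $V\ge0$ has finitely many zeros per cell, all with a non-degenerate Hessian $V''$. These zeros are the wells. The depth is set by $\lambda$, while $W$ detunes the wells on the scale of their vibrational quantum. The double-well lattice of \cite{modugno} is of this form, with $D=1$.

The \textit{harmonic levels} of the well at $x_0$ are the eigenvalues of
\begin{equation}
-\nabla_y^2+\frac12\,y\cdot V''(x_0)\,y+W(x_0),
\label{eq:harm}
\end{equation}
counted with multiplicity. Take a bounded interval $J$ that contains $N\ge1$ levels per cell and has no level at its endpoints. We call $J$ an \textit{admissible window} if every well that has more than one level in $J$ is an inversion centre of both $V$ and $W$, and its levels in $J$ all have the same parity. In particular, any window with at most one level per well is admissible.

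Two non-separable examples are the following.

(a) The honeycomb lattice $V=|\sum_{j=1}^3e^{ik_j\cdot x}|^2$, with three wave vectors of equal length at $120^\circ$ \cite{lee}. The window contains the ground levels of the two wells, which may be detuned by any amount smaller than the vibrational quantum.

(b) The checkerboard lattice $V=\sin^2x_1+\sin^2x_2$, $W=\cos x_1\cos x_2$, of the kind used in \cite{wirth}. The window $J=(2,4)$ contains the $s$ level of one well and the two $p$ levels of the other.

\section{Generalized Wannier functions}
\label{sec:mlwfs}

The hamiltonian plays no role in this section, which applies to any space spanned by a Wannier basis. We define the centres, the spreads and the off-diagonal position elements by
\begin{equation}
r_i=\langle w_i|x|w_i\rangle,\qquad \sigma_i^2=\|(x-r_i)w_i\|_2^2,\qquad a_{ij}=\langle w_i|(x-r_j)|w_j\rangle .
\end{equation}
Each $a_{ij}$ is a vector in $\mathbb{C}^D$, with $a_{ii}=0$ and $a_{ji}=a_{ij}^*$. Dot products of such vectors involve no conjugation. The total spread is \cite{marzari}
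\begin{equation}
\Omega=\cellsum{i}\sigma_i^2=\Omega_I+\cellsum{i}\sum_j|a_{ij}|^2,
\label{eq:spread}
\end{equation}
where $\Omega_I$ is gauge invariant. A primed sum runs over one unit cell. For a basis that is periodic only on a supercell, it runs over the supercell and is divided by the number of unit cells in it.

The functions that share a centre form a \textit{site}, and $\delta>0$ is the smallest distance between different sites. A basis is \textit{regular} if it is exponentially localized and $a_{ij}=0$ within each site. The last condition is empty when there is one function per site.

For a regular basis and for $i,j$ on different sites we put $r_{ij}=r_i-r_j$, $\hat r_{ij}=r_{ij}/|r_{ij}|$, and
\begin{equation}
a^\parallel_{ij}=\hat r_{ij}\,(\hat r_{ij}\cdot a_{ij}),\qquad a^\perp_{ij}=a_{ij}-a^\parallel_{ij}.
\end{equation}
These matrices, and the matrices $\Phi$ and $G$ below, are set to zero within a site. Equation (\ref{eq:spread}) becomes
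\begin{equation}
\Omega=\Omega_I+\Omega_\parallel+\Omega_\perp,\qquad \Omega_{\parallel,\perp}=\cellsum{i}\sum_j|a_{ij}^{\parallel,\perp}|^2 .
\end{equation}

An infinitesimal gauge transformation $w_j\to w_j+\sum_iw_iG_{ij}$, with $G$ periodic and anti-Hermitian, changes the position matrix $X_{ij}=r_i\delta_{ij}+a_{ij}$ by $r_{ij}G_{ij}+[a,G]_{ij}$. The commutator drops out of (\ref{eq:spread}) because the trace per cell is cyclic. Hence
\begin{equation}
d\Omega=2\,{\rm Re}\cellsum{i}\sum_j(r_{ij}\cdot a_{ij})^*G_{ij},
\label{eq:variation}
\end{equation}
and the usual stationarity condition is equivalent to $\Omega_\parallel=0$.

\subsection{The global minimum of the spread}
\label{sec:test}

We collect the transverse components in the matrix
\begin{equation}
\Phi^{\alpha\beta}_{ij}=\frac{2}{|r_{ij}|^2}\left(r_{ij}^\alpha a_{ij}^\beta-a_{ij}^\alpha r_{ij}^\beta\right),\qquad \alpha,\beta=1,\dots,D,
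\label{eq:phi}
\end{equation}
in which $a^\parallel$ cancels. It is Hermitian in the pairs of indices $(i,\alpha)$, $(j,\beta)$, and its Fourier transform $\Phi(k)$ is a traceless $ND\times ND$ matrix. We define
\begin{equation}
\kappa=-\min_k\left[\mbox{lowest eigenvalue of }\Phi(k)\right]\ge0 .
\end{equation}
The block $\Phi_{ij}$ has norm $2|a^\perp_{ij}|/|r_{ij}|$, so the Schur test gives
\begin{equation}
\kappa\le\max_i\sum_{j:\,r_j\ne r_i}\frac{2|a_{ij}^\perp|}{|r_{ij}|}.
\label{eq:schur}
\end{equation}

Let now $\{v_l\}$ be any other Wannier basis of the same space, periodic on $\Lambda$ or on a supercell, with centres $s_l$. It need not be exponentially localized or close to $\{w_i\}$. We measure its distance from $\{w_i\}$ by
\begin{equation}
\Delta^2=\cellsum{l}\sum_i|c_{il}|^2|r_i-s_l|^2,\qquad c_{il}=\product{w_i}{v_l}.
\end{equation}

\medskip\noindent
\textbf{I.} \textit{For every regular basis $w$ and every such $v$,}
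\begin{equation}
\Omega[v]-\Omega[w]\ge(1-\kappa)\Delta^2-2\Delta\sqrt{\Omega_\parallel},
\label{eq:main}
\end{equation}
\textit{where $\kappa$ and $\Omega_\parallel$ refer to $w$. Consequently:}

\textit{(a) If $w$ is stationary and $\kappa\le1$, it is a global minimizer of the spread.}

\textit{(b) If $w$ is stationary and $\kappa<1$, every global minimizer is obtained from $w$ by relabelling and by unitary mixing within the sites. With one function per site, only labels and constant phases are free.}

\textit{(c) If $\kappa<1$, whether or not $w$ is stationary,}
\begin{equation}
\Omega[w]-\frac{\Omega_\parallel}{1-\kappa}\le\inf_v\Omega[v]\le\Omega[w].
\label{eq:twosided}
\end{equation}

\medskip
To prove (\ref{eq:main}), define $Y$ on the range of $P$ by $Yw_i=(x-r_i)w_i$. It is bounded, since the overlaps $\product{Yw_i}{Yw_j}$ decay exponentially. The identity $r_ic_{il}=\product{w_i}{xv_l}-\product{Yw_i}{v_l}$ shows that $r_ic_{il}$ is square summable in $i$. Therefore the vectors $\xi_l$ with components
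\begin{equation}
(\xi_l)_i=(r_i-s_l)\,c_{il}
\end{equation}
have finite norm, and $\sum'_l\|\xi_l\|_2^2=\Delta^2$. As multiplication by $x$ is a closed operator, we may apply it term by term to $v_l=\sum_ic_{il}w_i$, obtaining $(x-s_l)v_l=\sum_i(\xi_l)_iw_i+Yv_l$. Since $\product{w_i}{Yw_j}=a_{ij}$, this gives
\begin{equation}
\|(x-s_l)v_l\|_2^2=\|\xi_l\|_2^2+2\,{\rm Re}\,\product{\xi_l}{a\,c_l}+\|Yv_l\|_2^2,
\label{eq:expand}
\end{equation}
where $c_l$ is the vector with components $c_{il}$.

Next, any periodic matrix $M$ with absolutely summable rows and columns obeys the sum rule
\begin{equation}
\cellsum{l}\sum_{ij}c_{il}^*M_{ij}c_{jl}=\cellsum{i}M_{ii}.
\label{eq:sumrule}
\end{equation}
Indeed, the sum on the left converges absolutely, and its terms are unchanged when $i,j,l$ are translated together by a supercell vector. The prime can thus be moved from $l$ to $i$, after which we use $\sum_lc_{il}^*c_{jl}=\delta_{ij}$. Two applications of (\ref{eq:sumrule}) yield
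\begin{equation}
\cellsum{l}\|Yv_l\|_2^2=\Omega[w],\qquad \cellsum{l}\|a^\parallel c_l\|_2^2=\Omega_\parallel .
\label{eq:traces}
\end{equation}

It remains to treat the transverse part of the cross term in (\ref{eq:expand}),
\begin{equation}
2\,{\rm Re}\,\product{\xi_l}{a^\perp c_l}=\sum_{ij}c_{il}^*c_{jl}\,(p+q)\cdot a^\perp_{ij},
\label{eq:cross}
\end{equation}
where $p=r_i-s_l$ and $q=r_j-s_l$. The key point is that this term is exactly quadratic in $\xi_l$. Since $p-q=r_{ij}$, the products $p\cdot a_{ij}^\perp$ and $q\cdot a_{ij}^\perp$ have a common value $z$. Then
\begin{equation}
\sum_{\alpha\beta}p^\alpha\Phi_{ij}^{\alpha\beta}q^\beta=\frac{2z\,(p-q)\cdot r_{ij}}{|r_{ij}|^2}=2z=(p+q)\cdot a_{ij}^\perp ,
\end{equation}
so that (\ref{eq:cross}) equals $\langle\xi_l|\Phi|\xi_l\rangle$. Summing (\ref{eq:expand}) over $l$ we arrive at the identity
\begin{equation}
\Omega[v]-\Omega[w]=\cellsum{l}\langle\xi_l|(1+\Phi)|\xi_l\rangle+2\,{\rm Re}\cellsum{l}\product{\xi_l}{a^\parallel c_l}.
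\label{eq:identity}
\end{equation}
The bound $\Phi\ge-\kappa$, the Cauchy--Schwarz inequality and (\ref{eq:traces}) now give (\ref{eq:main}).

Part (a) is immediate. In case (b) a minimizer must have $\Delta=0$, which means that each $v_l$ is a combination of the functions of the site at $s_l$. Conversely, (\ref{eq:identity}) shows that such a mixing does not change $\Omega$. Part (c) follows by minimizing the right-hand side of (\ref{eq:main}) over $\Delta$.

\subsection{Gauge flow and differential equations}
\label{sec:flow}

By statement I, it suffices to remove $a^\parallel$ while keeping $a^\perp$ small. To this end we let the basis depend on a parameter $t$ according to
\begin{equation}
\frac{dw_j}{dt}=\sum_iw_iG_{ij},\qquad G_{ij}=-\frac{r_{ij}\cdot a_{ij}}{|r_{ij}|^2},
\label{eq:flow}
\end{equation}
where $r_{ij}$ and $a_{ij}$ are evaluated in the current basis. The matrix $G$ is periodic and anti-Hermitian, so (\ref{eq:flow}) is a $U(N)$ gauge transformation, $\partial_tU(k)=U(k)G(k)$. The position matrix obeys the closed system
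\begin{equation}
\frac{dX}{dt}=[X,G]=-a^\parallel+[a,G],
\label{eq:xflow}
\end{equation}
and (\ref{eq:variation}) gives $d\Omega/dt=-2\Omega_\parallel$.

Convergence is controlled by the two dimensionless numbers
\begin{equation}
\eta=\frac1\delta\max_i\sum_j|a_{ij}|,\qquad \gamma=\frac1\delta\max_i\sum_j|a^\parallel_{ij}|\le\eta .
\label{eq:etagamma}
\end{equation}
For sites with several functions we require the following symmetry.

\medskip\noindent
(S) If a site has more than one function, the inversion about it permutes the $w_i$ up to signs, and all the functions of that site have the same definite parity.

\medskip\noindent
An exponentially localized basis with this property is regular, since $a_{ij}$ vanishes within a site by parity. The next statement is proved in \ref{sec:convergence}.

\medskip\noindent
\textbf{II.} \textit{Suppose that the initial basis is exponentially localized, satisfies (S), and has}
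\begin{equation}
\eta+\gamma<\frac16 .
\label{eq:small}
\end{equation}
\textit{Then the flow exists for all $t\ge0$, preserves the grouping into sites, and converges to a regular stationary basis with $\kappa\le1/3$. The limit is therefore the global minimizer, unique in the sense of I(b). Moreover,}
\begin{equation}
\gamma(t)\le\gamma(0)\,e^{-t/2},\qquad \|w_i(\infty)-w_i(t)\|_2\le\int_t^\infty dt'\,\gamma(t')\le2\gamma(t).
\label{eq:rate}
\end{equation}

\medskip
None of the constants depends on $D$, on $N$ or on the geometry of the lattice.

\subsection{Examples and a criterion in two dimensions}
\label{sec:examples}

The previously solved cases are easily recognized. In one dimension there is no transverse direction, so $\kappa=0$ and stationarity means $a=0$. This is the parallel transport gauge of \cite{marzari,modugno}. For a single band $[a,G]=0$, so $G(t)=e^{-t}G(0)$, and the total transformation $\exp G(0)$ solves the Poisson equation of \cite{marzari,zhang}. Even in this case I adds information: if $\kappa\le1$, nothing can be gained by enlarging the cell.

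The threshold $\kappa=1$ in I cannot be raised for any $D\ge2$. Let $f,g\ge0$ be even, normalized, smooth functions with small supports, and take
\begin{equation}
w_1=f(x_1-\ell/2)\,g(x_2),\qquad w_2=f(x_1+\ell/2)\,\frac{x_2g(x_2)}{\|x_2g\|_2}.
\end{equation}
For $D>2$, multiply both by the same function of the other coordinates, again with a small support. Choose the lattice so that different cells do not overlap. Then $r_{12}$ has length $\ell$ and points along $x_1$, whereas $a_{12}$ points along $x_2$ and has length
\begin{equation}
b=\|x_2g\|_2\int dx_1\,f(x_1-\ell/2)f(x_1+\ell/2).
\end{equation}
The basis is stationary, and $\kappa=2b/\ell$ takes every positive value as $\ell$ varies. For $v_\pm=(w_1\pm w_2)/\sqrt2$ the off-diagonal element has length $\ell/2$, so that
\begin{equation}
\Omega[v]-\Omega[w]=\frac{\ell^2}{2}-2b^2=\frac{\ell^2}{2}(1-\kappa^2).
\end{equation}
Thus uniqueness is lost at $\kappa=1$, and minimality for every $\kappa>1$.

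In two dimensions the test can be carried out without computing any off-diagonal element, as shown in \ref{sec:planar}.

\medskip\noindent
\textbf{III.} \textit{Let $D=2$, and let $w$ be exponentially localized, with one function per site. Then, for any $N$,}
\begin{equation}
\kappa\le27\,\frac{\max_i\sigma_i^2}{\delta^2}.
\label{eq:planar}
\end{equation}
\textit{In particular, if $w$ is stationary and $\sigma_i^2<\delta^2/27$ for all $i$, it is the unique global minimizer.}

\medskip
An exponentially localized false minimum with distinct centres must therefore contain a function of width $\sigma_i>0.19\,\delta$. As an indication of scale, the harmonic approximation for the honeycomb lattice (a) with $\lambda^2=sE_R$, $E_R=|k_j|^2$, gives $3.1/\sqrt s$ for the right-hand side of (\ref{eq:planar}). This rough estimate is not used in any proof.

\section{Tight binding regimes and tunnelling coefficients}
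\label{sec:regimes}

We now return to optical lattices. A natural initial basis is obtained by projecting the harmonic eigenfunctions of the wells on the composite band and orthonormalizing them by L\"owdin's method \cite{marzari,lowdin}. In \ref{sec:trial} we show that $\eta\to0$ for this basis as the depth grows. A similar argument applies near a separable potential.

\medskip\noindent
\textbf{IV.} \textit{An initial basis that satisfies the hypotheses of II exists in each of the following cases, for any $D$ and $N$.}

\textit{(a) Deep lattices. The hamiltonian is (\ref{eq:ham}), $J$ is an admissible window, and $\lambda$ exceeds a threshold that depends on $V$, $W$ and $J$. The composite band is the part of the spectrum in $\lambda J$.}

\textit{(b) Nearly separable lattices of any depth. A separable hamiltonian has a composite band, separated by gaps from the rest of its spectrum, which is a product of one-dimensional composite bands whose MLWFs have distinct centres. It is perturbed by a real periodic potential of sufficiently small supremum norm.}

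\textit{In both cases the MLWFs are unique in the sense of I(b), exponentially localized, optimal in every supercell, and given by the limit of (\ref{eq:flow}).}

\medskip
Case (a) includes both examples of Section \ref{sec:tb}. It does not require the bands in the group to be nearly degenerate. For double wells, the composite band approach was found numerically in \cite{modugno} to work as long as the first gap does not exceed the second. In IV(a) the ratio of these gaps may have any finite limit, at the price of a larger threshold depth.

\subsection{Tunnelling coefficients}

Assume that I(b) holds with one function per site. A space group operation that leaves $H$ invariant maps the MLWFs to a Wannier basis with the same spread. By uniqueness, it permutes them up to phases, in the same way as it permutes their centres. If $H$ is real, the same argument applies to complex conjugation. This leaves every centre fixed, so $w_i^*$ is a multiple of $w_i$, and a constant phase makes $w_i$ real.

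It follows that $E_i$, $I_i$ and $|T_{ij}|$ are determined by the potential and the chosen bands alone. They have the full symmetry of the potential and do not depend on the choice of the cell. For real $H$ the $T_{ij}$ are real once the $w_i$ are, and the only remaining freedom is the sign of each $w_i$.

The flow also gives the error made by stopping at a finite $t$. Let $h$ be the matrix of $H$ in the current basis, and let $B$ be the total width of the composite band. We have $dh/dt=[h,G]$. Subtracting the mid-band energy from $h$ leaves an operator of norm $B/2$, and the operator norm of $G$ is at most $\gamma$. Hence, under the hypotheses of II,
\begin{equation}
|T_{ij}(\infty)-T_{ij}(t)|\le2B\gamma(t)\le2B\gamma(0)\,e^{-t/2},
\label{eq:terror}
\end{equation}
with the same bound for $E_i$. Both (\ref{eq:twosided}) and (\ref{eq:terror}) involve only quantities available at the current value of $t$.

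\section{Conclusions}
\label{sec:conclusions}

We have constructed globally optimal Wannier functions for composite bands in non-separable lattices. The identity (\ref{eq:identity}) turns stationarity into global minimality and uniqueness whenever $\kappa<1$, and this threshold is sharp. The minimizer is reached by an exponentially convergent flow from any trial basis that meets the hypotheses of II. Such a basis exists for sufficiently deep multi-well lattices with an admissible window, and near separable lattices.

Our conditions are sufficient, and we do not claim that every minimizer satisfies them. We have not computed the thresholds in IV. For a given potential one can instead check (\ref{eq:small}), or evaluate $\kappa$ directly. All statements refer to the exact spread, so the error due to a finite mesh in $k$ has to be controlled separately in a numerical application.

\appendix

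\section{Convergence of the flow}
\label{sec:convergence}

For a periodic matrix with scalar or vector entries, let $\|M\|$ be the largest row or column sum of $e^{\mu|R_i-R_j|}|M_{ij}|$, where $R_i$ is the cell of $i$ and $\mu\ge0$. This norm is complete and submultiplicative, and it dominates the operator norm. In this appendix $\eta=\|a\|/\delta$ and $\gamma=\|a^\parallel\|/\delta$, which reduce to (\ref{eq:etagamma}) for $\mu=0$. By dominated convergence we can fix $\mu>0$, smaller than the decay rate of the initial basis, such that (\ref{eq:small}) still holds. The estimates below are valid both for this $\mu$ and for $\mu=0$.

\textit{Local solution.}
We keep the initial grouping of the indices into sites, with $G=a^\parallel=0$ within a group, and let $\delta$ be the smallest distance between centres of different groups. Away from the origin, the functions $r/|r|$ and $r/|r|^2$ have uniformly bounded first and second derivatives. Hence the right-hand side of (\ref{eq:xflow}) is a locally Lipschitz function of $X-X(0)$ as long as $\delta>0$, and there is a unique local Hermitian solution.

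The linear equation $dU/dt=UG$, $U(0)=1$, then defines a periodic unitary matrix of finite norm. From $dX/dt=[X,G]$ we get $d(UXU^\dagger)/dt=0$ entry by entry; the exponential weights compensate the linear growth of the diagonal of $X$. Thus $X(t)$ is the position matrix of $w_j(t)=\sum_iw_i(0)U_{ij}(t)$, and this basis solves (\ref{eq:flow}).

\textit{Sites with several functions.}
Let the inversion about such a site, located at $p$, map $w_i(0)$ to $\tau_iw_{\pi(i)}(0)$, with $\tau_i=\pm1$. The matrix
\begin{equation}
X'_{ij}=2p\,\delta_{ij}-\tau_i\tau_jX_{\pi(i)\pi(j)}
\end{equation}
has generator $G'_{ij}=\tau_i\tau_jG_{\pi(i)\pi(j)}$, so it also solves (\ref{eq:xflow}). It has the same initial value as $X$, hence $X'=X$. For $i,j$ in the group at $p$ we have $\pi(i)=i$, $\pi(j)=j$ and $\tau_i=\tau_j$, which gives $X_{ij}=p\,\delta_{ij}$. The groups therefore remain sites, and the basis remains regular.

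\textit{Estimates.}
We have $\|G\|\le\gamma$ and $\|[a,G]\|\le2\eta\gamma\delta$. The diagonal part of (\ref{eq:xflow}) gives $|dr_i/dt|\le2\eta\gamma\delta$, and therefore
\begin{equation}
\left|\frac{d\delta}{dt}\right|\le4\eta\gamma\delta,\qquad \left|\frac{d\hat r_{ij}}{dt}\right|\le4\eta\gamma .
\label{eq:centres}
\end{equation}
The norms and $\delta$ are locally Lipschitz in $t$, and their derivatives are understood almost everywhere. For $i,j$ on different sites,
\begin{eqnarray}
\frac{da_{ij}}{dt}=-a_{ij}^\parallel+[a,G]_{ij},
\\
\frac{d}{dt}(\hat r_{ij}\cdot a_{ij})=-\hat r_{ij}\cdot a_{ij}+\hat r_{ij}\cdot[a,G]_{ij}+\frac{d\hat r_{ij}}{dt}\cdot a_{ij}.
\end{eqnarray}
The term $-a_{ij}^\parallel$ cannot increase $|a_{ij}|$, and $|a^\parallel_{ij}|=|\hat r_{ij}\cdot a_{ij}|$. Hence
\begin{equation}
\frac{d\|a\|}{dt}\le2\eta\gamma\delta,\qquad \frac{d\|a^\parallel\|}{dt}\le(-1+2\eta+4\eta^2)\gamma\delta .
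\end{equation}
Together with (\ref{eq:centres}), this gives
\begin{equation}
\frac{d\eta}{dt}\le(2\eta+4\eta^2)\gamma,\qquad \frac{d\gamma}{dt}\le\left[-1+2\eta+4\eta(\eta+\gamma)\right]\gamma .
\end{equation}
As long as $\eta+\gamma\le1/6$, the two right-hand sides are at most $4\gamma/9$ and $-5\gamma/9$. So $\eta+\gamma$ cannot increase, the condition persists, and $\gamma(t')\le\gamma(t)e^{-5(t'-t)/9}$ for $t'\ge t$.

\textit{The limit.}
The integral of $\gamma$ from $t$ onwards is at most $9\gamma(t)/5\le3/10$. By (\ref{eq:centres}), $\delta(t)/\delta(0)$ stays between $e^{-1/5}$ and $e^{1/5}$. Thus $\|dX/dt\|\le(1+2\eta)\gamma\delta$ and $\|G\|$ are integrable. The solution extends to all $t$, and $X(t)-X(0)$ and $U(t)$ converge in norm.

Since $\mu>0$, the limiting basis is exponentially localized. It is regular and has $a^\parallel=0$, and (\ref{eq:schur}) gives $\kappa\le2\eta\le1/3$. Finally $\|dw_i/dt\|_2\le\gamma$, and the estimates with $\mu=0$ give (\ref{eq:rate}).

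\section{The two-dimensional inequality}
\label{sec:planar}

Write $p\wedge q=p^1q^2-p^2q^1$ and $K(p,q)=p\wedge q/|p-q|^2$. For $D=2$ the only components of $\Phi$ are $\Phi^{12}=-\Phi^{21}\equiv\phi$. The matrix $\phi$ is anti-Hermitian, and $\kappa$ is its operator norm. With $p_i=r_i-x$ we have $r_{ij}\wedge(x-r_j)=-p_i\wedge p_j$, so that for $i\ne j$
\begin{equation}
\phi_{ij}=-2\int dx\,w_i^*(x)\,w_j(x)\,K(p_i,p_j).
\label{eq:phiK}
\end{equation}
We will show that, for finitely many points $p_i$ at mutual distances of at least $\delta$ and any complex numbers $u_i$,
\begin{equation}
\Bigl|\sum_{i\ne j}u_i^*K(p_i,p_j)u_j\Bigr|\le\frac{27}{2\delta^2}\sum_i|p_i|^2|u_i|^2 .
\label{eq:discrete}
\end{equation}
Taking $u_i=c_iw_i(x)$ and integrating over $x$ then gives $|\langle c|\phi|c\rangle|\le27\delta^{-2}\sum_i\sigma_i^2|c_i|^2$ for every finitely supported $c$, which proves (\ref{eq:planar}).

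\textit{Continuous version.}
We first derive the following form of Wente's inequality \cite{wente}:
\begin{equation}
\Bigl|\int dp\,dq\,f^*(p)K(p,q)f(q)\Bigr|\le2\pi\int dp\,|p|^2|f(p)|^2 .
\label{eq:wente}
\end{equation}
Put $p=e^\rho(\cos\theta,\sin\theta)$ and $q=e^{\rho'}(\cos\theta',\sin\theta')$. Then
\begin{equation}
K=\frac{\sin(\theta'-\theta)}{2\cosh(\rho-\rho')-2\cos(\theta'-\theta)}=\sum_{m\ge1}e^{-m|\rho-\rho'|}\sin m(\theta'-\theta).
\end{equation}
In terms of $F=e^{2\rho}f$, the left-hand side of (\ref{eq:wente}) is the quadratic form of a convolution on the cylinder. Its nonzero Fourier multipliers have modulus $2\pi m/(m^2+\omega^2)\le2\pi$, with $\omega$ conjugate to $\rho$. Since $\int d\rho\,d\theta\,|F|^2=\int dp\,|p|^2|f|^2$, (\ref{eq:wente}) follows.

\textit{Points far from the origin.}
Suppose that $|p_i|\ge\delta/2$ for all $i$. The open discs of radius $\delta/2$ about the $p_i$ are disjoint. Let $f=4u_i/\pi\delta^2$ on the $i$th disc, and $f=0$ elsewhere. For $p\ne q$ the kernel $K$ is harmonic in each variable, so its average over two different discs is $K(p_i,p_j)$. Its average over twice the same disc vanishes by antisymmetry. Hence (\ref{eq:wente}) bounds the left-hand side of (\ref{eq:discrete}) by
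\begin{equation}
\frac{8}{\delta^2}\sum_i\left(|p_i|^2+\frac{\delta^2}{8}\right)|u_i|^2\le\frac{12}{\delta^2}\sum_i|p_i|^2|u_i|^2 .
\end{equation}

\textit{The remaining point.}
At most one point, say $p_0$, has $|p_0|<\delta/2$. The function $|p-p_0|^{-4}$ is subharmonic away from $p_0$, so its value at $p_j$ is at most its average over the $j$th disc. This gives
\begin{equation}
\sum_{j\ne0}|p_j-p_0|^{-4}\le\frac{4}{\pi\delta^2}\int_{|p|>\delta/2}\frac{dp}{|p|^4}=\frac{16}{\delta^4}.
\end{equation}
Put $y=|p_0||u_0|$ and $z=(\sum_{j\ne0}|p_j|^2|u_j|^2)^{1/2}$. By $|K(p,q)|\le|p||q|/|p-q|^2$ and the Cauchy--Schwarz inequality, the terms that contain $p_0$ contribute at most $8yz/\delta^2$. Finally
\begin{equation}
12z^2+8yz\le(6+\sqrt{52})(y^2+z^2)\le\frac{27}{2}(y^2+z^2),
\end{equation}
which completes the proof of (\ref{eq:discrete}).

\section{Trial functions}
\label{sec:trial}

\textit{Orthonormalization.}
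Consider a family of projectors $P$ on $N$ bands and $N$ functions $\varphi_n$, with translates $\varphi_i$. Suppose that, for a fixed $\mu>0$ and fixed points $\bar x_i$, the following hold in some limit:

(i) $\|e^{\mu|x|}\varphi_n\|_2$ stays bounded;

(ii) $\product{\varphi_i}{\varphi_j}\to\delta_{ij}$ and $\langle\varphi_i|x|\varphi_j\rangle\to\bar x_i\delta_{ij}$ for each pair $i,j$;

(iii) $\|e^{\mu|x|}(P-1)\varphi_n\|_2\to0$.

The overlaps $O_{ij}=\product{P\varphi_i}{P\varphi_j}$ then tend to $\delta_{ij}$ and are uniformly bounded by $Ce^{-\mu|R_i-R_j|}$. By dominated convergence $O\to1$ in the norm of \ref{sec:convergence} with exponent $\mu/2$, and the binomial series gives $O^{-1/2}\to1$ in the same norm. The functions
\begin{equation}
w_j=\sum_i(P\varphi_i)\,(O^{-1/2})_{ij}
\label{eq:lowdin}
\end{equation}
are orthonormal. They span the range of $P$, because their Bloch transforms are $N$ orthonormal vectors in an $N$-dimensional space at each $k$.

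Moreover $\|e^{\mu|x|/2}(w_n-\varphi_n)\|_2\to0$. Hence $r_i\to\bar x_i$ and $a_{ij}\to0$, with the uniform bound $|a_{ij}|\le Ce^{-\mu|R_i-R_j|/4}$. It follows that
\begin{equation}
\max_i\sum_j|a_{ij}|\to0 .
\label{eq:azero}
\end{equation}

\textit{Deep lattices: the spectrum.}
Let $e_1\le e_2\le\dots$ be the harmonic levels of one cell. For each level take the corresponding Hermite function of (\ref{eq:harm}), with $y=\sqrt\lambda\,(x-\bar x_n)$ and $\bar x_n$ the position of its well. We use the same Hermite functions for wells with the same Hessian. Multiply by a fixed smooth radial cutoff, equal to one near the well and small enough that different wells do not overlap, and normalize. The resulting $\varphi_n$ obey (i) and (ii) as $\lambda\to\infty$, and a Taylor expansion gives
\begin{equation}
\|(H-\lambda e_n)\varphi_n\|_2=O(\lambda^{1/2}).
\label{eq:quasimode}
\end{equation}

The Bloch energies satisfy $\varepsilon_n(k)/\lambda\to e_n$ uniformly in $k$, by the argument of Simon \cite{simon}, which we recall. The upper bound follows from the min-max principle applied to the Bloch sums of the $\varphi_n$. For the lower bound take a periodic partition of unity $\sum_m\chi_m^2=1$, made of cutoffs on the scale $\lambda^{-2/5}$ around the wells and of one function $\chi_0$ for the exterior. Then
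\begin{equation}
H=\sum_m\chi_mH\chi_m-\sum_m|\nabla\chi_m|^2,
\end{equation}
and the last term is $O(\lambda^{4/5})$. On the support of $\chi_0$ the potential exceeds $c\lambda^{6/5}$, with $c>0$. On the other supports $H$ differs from its harmonic approximation by $O(\lambda^{4/5})$. Therefore, at each $k$, $H$ is bounded below by $\lambda e_n-O(\lambda^{4/5})$ plus an operator of rank at most $n-1$. None of the constants depends on $k$.

For large $\lambda$ the interval $\lambda J$ thus contains exactly $N$ bands, and the circle $\Gamma$ with diameter $\lambda J$ is at a distance of order $\lambda$ from the spectrum. We keep the $N$ functions $\varphi_n$ with $e_n\in J$. By (\ref{eq:quasimode}), $\|(P-1)\varphi_n\|_2=O(\lambda^{-1/2})$.

\textit{Deep lattices: the decay.}
To obtain (iii) we use the method of Combes and Thomas \cite{combes}. For $z\in\Gamma$ the resolvent $(H-z)^{-1}$ has norm $O(\lambda^{-1})$. The operator $\nabla(H-z)^{-1}$ has norm $O(\lambda^{-1/2})$, because $-\nabla^2\le H+\lambda\max|W|$. Now
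\begin{equation}
e^{q\cdot x}He^{-q\cdot x}=H+2q\cdot\nabla-q\cdot q ,
\label{eq:ct}
\end{equation}
so the Neumann series for the resolvent of (\ref{eq:ct}) converges on $\Gamma$ for large $\lambda$, uniformly for $q$ in a fixed complex ball. Integration over $\Gamma$ gives a projector $P_q$, analytic in $q$, with $P_q-P=O(\lambda^{-1/2})$ in operator norm. The identity
\begin{equation}
e^{q\cdot(x-\bar x_n)}(P-1)\varphi_n=(P_q-1)\,e^{q\cdot(x-\bar x_n)}\varphi_n
\end{equation}
holds for imaginary $q$, and extends to real $q$ by analytic continuation against compactly supported test functions. Its right-hand side tends to zero in $L^2$, since $\varphi_n$ concentrates at $\bar x_n$ and $(P-1)\varphi_n\to0$. Summing over the $2D$ vectors $q$ of length $\sqrt D$ along the axes gives (iii) with $\mu=1$.

If a well has several levels in $J$, the inversion about it commutes with $P$ and permutes the $\varphi_i$ up to signs. This signed permutation commutes with $O$, so the inversion acts in the same way on the functions (\ref{eq:lowdin}). Those of the well in question have equal parity and are centred exactly on it. Since $r_i\to\bar x_i$, for large $\lambda$ the sites correspond to the wells that have a level in $J$, property (S) holds, and $\delta$ has a positive limit. Then (\ref{eq:azero}) gives $\gamma\le\eta\to0$, which proves IV(a).

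\textit{Nearly separable lattices.}
Let $\varphi_n$ be the products of the one-dimensional MLWFs. They are exponentially localized eigenfunctions of all the projected coordinates \cite{marzari,nenciu}. Hence (i) holds, and (ii) holds exactly, with distinct points $\bar x_i$. Take a fixed contour around the unperturbed composite band, whose projector we call $P^0$. For $|q|$ small, the same Neumann series shows that $P_q-P_q^0$ is of the order of the supremum norm of the perturbation. Since $P^0\varphi_n=\varphi_n$, this gives (iii) for a small fixed $\mu$ as the perturbation tends to zero. There is one function per site and $\delta$ has a positive limit, so (\ref{eq:azero}) proves IV(b).

\end{document}
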